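\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hk}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Weyl's theorem along invariant sets]{Weyl's theorem along multiplicatively invariant sets of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11K06; 11A63; 37A35; 37A44}
\keywords{Restricted digits, entropy, equidistribution, van der Corput sets, nilsequences}

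\begin{abstract}
Let $A$ be a set of non-negative integers which is closed under deleting the first or the last digit in base $b$, and suppose that $A$ has positive dimension. We prove that for every real polynomial $P$ with an irrational non-constant coefficient and every arc $I$, the set
\[
\{n\in A: P(n) \bmod 1\in I\}
\]
has the same dimension as $A$. No independence, Markov or mixing property of the digits is assumed. We also prove a S\'ark\"ozy-type theorem, an equidistribution theorem for nilsequences, and a multiple ergodic theorem for totally ergodic systems along such sets.
\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction and background}

This paper concerns the distribution modulo one of polynomials along sets of integers with restricted digits. Fix an integer $b\geq 2$. Following Glasscock, Moreira and Richter \cite{GMR}, we call a non-empty set $A\subset\N_0$ \emph{$\times b$-invariant} if it is closed under deleting the least significant digit and under deleting the most significant digit in base $b$. (Deleting the only digit gives $0$.) These sets are the integer analogues of closed $\times b$-invariant subsets of the circle. Each of them has a dimension
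\[
\dim A=\lim_{N\to\infty}\frac{\log\#(A\cap[0,N))}{\log N}.
\]

The simplest examples are the missing digit sets, such as the integers written with $0$ and $1$ in base $3$. The digits of a random element of such a set are independent, so the linear exponential sums factor into products. Their distribution modulo one and in residue classes is a classical subject, see Coquet \cite{C} and Erd\H{o}s, Mauduit and S\'ark\"ozy \cite{EMS}. At the other extreme lies the set consisting of $0$ and the powers of $b$. It has dimension zero, and its dilate by $\sum_j b^{-j!}$ is far from dense modulo one. A general $\times b$-invariant set is described by an arbitrary subshift, and its digits can obey constraints of unbounded range.

Glasscock, Moreira and Richter asked whether a $\times b$-invariant set always meets an arithmetic progression in dimension either zero or full \cite[Question 5.6]{GMR}. Saavedra-Araya \cite{S} showed that this is true for transitive sofic subshifts and false in general. We consider the counterpart of this question for irrational rotations and polynomials. Call a real polynomial \emph{irrational} if one of its non-constant coefficients is irrational.

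\begin{ques}\label{Q}
Let $A$ be a $\times b$-invariant set with $\dim A>0$ and let $P$ be an irrational polynomial. Is $P(A)$ dense modulo one? Is every arc visited by a subset of $A$ of full dimension?
\end{ques}

To our knowledge this has been open even for $P(n)=\alpha n$. In contrast with arithmetic progressions, the answer is always positive.

\begin{thm}\label{sets}
Let $A$ be a $\times b$-invariant set with $\dim A>0$, let $P$ be an irrational polynomial and let $I\subset\mathbb{R}/\Z$ be a non-empty open arc. Then
\[
\dim\{n\in A: P(n)\bmod 1\in I\}=\dim A.
\]
\end{thm}

For instance, $A$ meets every Beatty sequence of irrational slope in full dimension. One cannot ask for uniform distribution with respect to the counting measure on $A$, see Remark \ref{count}. It does hold once the digits are sampled from a stationary process, and this is the stronger statement that we prove. For a sequence of digits $x=(x_0,x_1,\dots)$ put
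\[
n_L(x)=x_0+x_1b+\dots+x_{L-1}b^{L-1}.
\]

\begin{thm}\label{main}
Let $\mu$ be an ergodic shift-invariant probability measure on $\{0,\dots,b-1\}^{\N_0}$ with positive entropy. Then for every irrational polynomial $P$ and every $g\in L^1(\mu)$,
\[
\lim_{L\to\infty}\int g\, e^{2\pi i P(n_L)}\,d\mu=0.
\]
In particular, the law of $P(n_L)\bmod 1$ converges to the Lebesgue measure.
\end{thm}

Theorem \ref{nil} below extends this to all nilsequences.

We turn to recurrence. Burgin, Fragkos, Lacey, Mena and Reguera \cite{BFa,BFb} recently proved van der Corput, polynomial recurrence and Szemer\'edi theorems along missing digit sets. Kra and Shalom \cite{KS} studied multiple ergodic averages along IP sets. In both settings the integers are sums of freely chosen terms. The next two results need no such structure. Let
\[
A(\mu)=\{n\in\N_0:\mu(n_L=n)>0\text{ for some }L\}.
\]
With $\mu$ as in Theorem \ref{main}, this class contains the sets defined by entropy minimal subshifts of positive entropy, in particular by transitive sofic ones. It also contains those defined by minimal subshifts of positive entropy.

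\begin{thm}\label{sarkozy}
Let $\mu$ be as in Theorem \ref{main} and let $A=A(\mu)$. The following are equivalent.
\begin{enumerate}
\item $A$ contains a non-zero multiple of every power of $b$.
\item For every non-constant $Q\in\Z[n]$ with $Q(0)=0$, the set $\{|Q(n)|:n\in A\}\setminus\{0\}$ is a van der Corput set.
\item Every subset of $\N$ of positive upper density contains two distinct elements whose difference is in $A$.
\end{enumerate}
\end{thm}

\begin{thm}\label{multi}
Let $\mu$ be as in Theorem \ref{main}, let $(Y,m,T)$ be an invertible totally ergodic system and let $f_1,\dots,f_k\in L^\infty(m)$. Suppose either that $P_i(n)=in$ for $1\le i\le k$, or that $P_1,\dots,P_k\in\Z[n]$ and $1,P_1,\dots,P_k$ are linearly independent. Then, in $L^2(m)$,
\[
\lim_{L\to\infty}\int\prod_{i=1}^kT^{P_i(n_L(x))}f_i\,d\mu(x)=\lim_{N\to\infty}\frac1N\sum_{n<N}\prod_{i=1}^kT^{P_i(n)}f_i.
\]
Consequently, if $A$ is $\times b$-invariant, $\dim A>0$ and $m(E)>0$, then the set of $n\in A$ with $m(E\cap T^{-n}E\cap\dots\cap T^{-kn}E)>0$ has dimension $\dim A$.
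\end{thm}

We have not been able to remove total ergodicity. Thus we do not prove Szemer\'edi's theorem with differences in the sets of Theorem \ref{sarkozy}.

The main new ingredient is the linear case, Theorem \ref{linear}. If it failed, we would obtain a circle-valued solution of a functional equation involving the $\times b$ map. Conditioned on the tail of the digit process, any such solution is zero dimensional. This is incompatible with the spacing of the orbit of an irrational rotation. The second ingredient is a van der Corput inequality, obtained by resampling the low digits given the high ones. Conditioning of this kind goes back to Host \cite{Ho95}. Once these two tools are in place, we adapt the arguments of Weyl, Kamae and Mend\`es France \cite{KMF}, Bergelson \cite{B}, Host and Kra \cite{HK05} and Leibman \cite{Lb}.

\section{Definitions and notations}

\subsection{The circle}
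We write $\T=\mathbb{R}/\Z$ and $e(t)=e^{2\pi it}$. The distance from $t$ to $\Z$ is $\|t\|$. We let $\D_L$ be the partition of $\T$ into $b^L$ equal half-open arcs.

\subsection{The digit process}
Let $\Omega=\{0,\dots,b-1\}^{\N_0}$ and let $\sigma$ be the shift. From now on $\mu$ is an ergodic $\sigma$-invariant probability measure with entropy $h_\mu>0$. We have
\begin{equation}\label{cocycle}
n_{i+j}=n_i+b^i\, n_j\circ\sigma^i .
\end{equation}
Let $\F_L$ be the $\sigma$-algebra generated by $x_L,x_{L+1},\dots$, and let $\Pi=\bigcap_L\F_L$ be the tail. All $\sigma$-algebras are taken modulo null sets. If $U$ is the isometry $f\mapsto f\circ\sigma$, then $L^2(\Pi)=\bigcap_L U^LL^2(\mu)$. Hence $\sigma^{-1}\Pi=\Pi$.

\subsection{Entropy}
We identify $n_L$ with the partition of $\Omega$ into cylinders of length $L$. The following facts are standard, see \cite[Chapter 4]{W}:
\begin{equation}\label{ent}
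H(n_L\mid\F_L)=Lh_\mu,\qquad H(n_L)=Lh_\mu+o(L).
\end{equation}
The Shannon--McMillan--Breiman theorem has the following consequence. If $B\subset\N_0$, then along any sequence of $L$ on which $\mu(n_L\in B)$ is bounded away from zero,
\begin{equation}\label{smb}
\log\#(B\cap[0,b^L))\geq Lh_\mu-o(L).
\end{equation}
In particular $\mu(n_L\in B)\to0$ when $B$ is finite.

\subsection{From sets to measures}\label{setmeasure}
Let $A$ be $\times b$-invariant with $\dim A>0$. If $n\in A$, then $\lfloor n/b^i\rfloor\bmod b^L\in A$ for all $i,L\geq0$. Consider the subshift
\[
X_A=\{x\in\Omega:n_L(\sigma^ix)\in A\text{ for all }i,L\ge0\}.
\]
It contains the digit sequence of each $n\in A$, padded with zeros. So it has exactly $\#(A\cap[0,b^L))$ words of length $L$, and its topological entropy is $\dim A\cdot\log b$. Let $\mu$ be an ergodic measure of maximal entropy on $X_A$, see \cite[Chapter 8]{W}. Then $n_L\in A$ almost surely, and \eqref{smb} shows that
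\begin{equation}\label{full}
\liminf_{L\to\infty}\mu(n_L\in B)>0\quad\Longrightarrow\quad\dim(A\cap B)=\dim A.
\end{equation}

\subsection{Negligible sequences}
Let $u=(u_L)_{L\geq1}$ be a uniformly bounded family of maps from $\Z$ to a Hilbert space. A single bounded map is regarded as a constant family. Define
\[
\NN(u)=\sup_{\|g\|_{L^1(\mu)}\leq1}\ \limsup_{L\to\infty}\left\|\int g\cdot u_L(n_L)\,d\mu\right\|.
\]
This is a seminorm, and it is at most the supremum norm. We say that $u$ is \emph{negligible} if $\NN(u)=0$. For $h\in\Z$, we let $\partial_hu$ be the scalar family
\[
\partial_hu_L(n)=\langle u_L(n),u_L(n+h)\rangle.
\]

\subsection{Van der Corput sets}\label{vdcsets}
A set $R\subset\N$ is a van der Corput set if and only if every finite positive measure $\rho$ on $\T$ satisfying $\int e(r\theta)\,d\rho(\theta)=0$ for all $r\in R$ has $\rho(\{0\})=0$. Such a set meets $E-E$ whenever $E\subset\N$ has positive upper density. See \cite{KMF,BL}.

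\subsection{Nilsequences}\label{nilfacts}
An $s$-step nilsystem is a space $Y=G/\Gamma$ with a translation $Sy=ay$. Here $G$ is an $s$-step nilpotent Lie group, $\Gamma$ is a discrete cocompact subgroup and $a\in G$. An $s$-step \emph{nilsequence} is a sequence $\psi(n)=F(S^ny)$ with $F\in C(Y)$. We use the following facts, see \cite{La} and \cite[Chapters 10, 11 and 14]{HK18}.
\begin{itemize}
\item[(N1)] In representing $\psi$, we may assume that $(Y,S)$ is minimal and uniquely ergodic, and that $G$ is generated by $a$ and its identity component. Then every eigenfunction of $S$ is invariant under $[G,G]$.
\item[(N2)] In that case $S$ permutes the connected components $Y_0,\dots,Y_{q-1}$ of $Y$ cyclically, and every positive power of $S^q$ is uniquely ergodic on each of them.
\item[(N3)] If $P_i\in\Z[n]$ and $F_i\in C(Y)$, then $n\mapsto\prod_{i=1}^kF_i(S^{P_i(n)}y)$ is a nilsequence, possibly of higher step.
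\end{itemize}
The \emph{periodic part} of $\psi$ is
\begin{equation}\label{per}
\psi^*(n)=\lim_{r\to\infty}\lim_{N\to\infty}\frac1N\sum_{j<N}\psi(n+r!j).
\end{equation}
By (N2), $\psi^*(n)$ is the mean of $F$ over the component containing $S^ny$.

\subsection{Host--Kra seminorms}\label{hkfacts}
Let $(Y,m,T)$ be an invertible ergodic system on a standard probability space. Let $T^{[k]}$ be the diagonal action of $T$ on $Y^{2^k}$. Put $m^{[0]}=m$, and let $m^{[k+1]}$ be the relatively independent square of $m^{[k]}$ over the $T^{[k]}$-invariant sets. For a bounded real function $f$ and $k\ge1$, let
\[
\hk{f}_k^{2^k}=\int f^{\otimes2^k}\,dm^{[k]}.
\]
In particular $\hk{f}_1=|\int f\,dm|$. We need three facts.
\begin{itemize}
\item[(H1)] There is a factor $\mathcal{Z}$, generated by an increasing sequence of nilsystem factors, such that $\E(f\mid\mathcal{Z})=0$ implies $\hk{f}_k=0$ for all $k$. See \cite{HK05}.
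\item[(H2)] Suppose that $P_i\in\Z[n]$ and their pairwise differences are non-constant. Then the Ces\`aro averages of $\prod_iT^{P_i(n)}f_i$ converge in $L^2$. The limit does not change when each $f_i$ is replaced by $\E(f_i\mid\mathcal{Z})$. See \cite{Lb}.
\item[(H3)] The same construction can be made with commuting transformations $T_1,\dots,T_k$, using the diagonal action of $T_i$ at the $i$-th step. Permuting the $T_i$ changes the resulting measure only by the corresponding permutation of the coordinates of $Y^{\{0,1\}^k}$. See \cite{Ho09}.
\end{itemize}

\section{A pigeonhole argument for residue classes}

We begin with the little that we need about rational frequencies. It explains why only powers of $b$ appear in Theorem \ref{sarkozy}.

\begin{lma}\label{residue}
Suppose that $\mu(n_\ell=0)>0$ for every $\ell$. Then $\limsup_{L\to\infty}\mu(q\text{ divides }n_L)>0$ for every $q\geq1$.
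\end{lma}

\begin{proof}
Write $q=q_1q_2$, where $q_1$ divides some $b^\ell$ and $\gcd(q_2,b)=1$. Let $C=\{n_\ell=0\}$. Given $J$ and $x$, let $V(x)$ be the set of $0\le i<J$ with $\sigma^ix\in C$. At least $(\#V(x))^2/q_2$ ordered pairs $(i,j)\in V(x)^2$ satisfy $n_i(x)\equiv n_j(x)\pmod{q_2}$.

Take such a pair with $i<j$. Then $q_2$ divides $n_{j-i}(\sigma^ix)$ by \eqref{cocycle}, and so does $q_1$ because $\sigma^ix\in C$. Integrating over $x$ and using Jensen's inequality, we get
\[
J+2\sum_{0\le i<j<J}\mu(q\text{ divides }n_{j-i})\geq\frac{J^2\mu(C)^2}{q_2}.
\]
Let $J\to\infty$. The upper limit in the statement is at least $\mu(C)^2/q_2$.
\end{proof}

\section{Irrational frequencies and the tail of the digit process}

The aim of this section is the following conditional form of the linear case of Theorem \ref{main}.

\begin{thm}\label{linear}
For every irrational $\alpha$ and every $g\in L^1(\mu)$,
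\[
\lim_{L\to\infty}\int\big|\E(g\,e(\alpha n_L)\mid\F_L)\big|\,d\mu=0.
\]
\end{thm}

Fix $\alpha$ and consider the closed subspaces
\[
V_L=\{f\in L^2(\mu):f\,e(\alpha n_L)\text{ is }\F_L\text{-measurable}\}.
\]
Since $n_{L+1}-n_L$ is $\F_L$-measurable, we have $V_{L+1}\subset V_L$. The orthogonal projection of $g\in L^2(\mu)$ onto $V_L$ is
\[
e(-\alpha n_L)\,\E(g\,e(\alpha n_L)\mid\F_L).
\]
It converges in $L^2$ to the projection of $g$ onto $V=\bigcap_LV_L$. As $L^2$ is dense in $L^1$, it is enough to prove that $V=\{0\}$. The elements of $V$ are the analogues of the $L^\infty$-eigenfunctions of non-singular dynamics, see \cite{HMP}. The proof has three steps.

\subsection{Step One: A functional equation}

\begin{lma}\label{equation}
If $V\neq\{0\}$, then there are a measurable map $\phi:\Omega\to\T$ and a $\Pi$-measurable map $t:\Omega\to\T$ such that, almost everywhere,
\begin{equation}\label{fe}
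\phi(x)+\alpha x_0=b\,\phi(\sigma x)+t(x)\pmod 1.
\end{equation}
\end{lma}

\begin{proof}
Let $f\in V$ be non-zero. The function $|f|$ is $\F_L$-measurable for every $L$, so it is $\Pi$-measurable. The product of an element of $V$ with a $\Pi$-measurable function lies in $V$ whenever it is square integrable. We may therefore assume that $|f|=\one_E$, where $E\in\Pi$ and $\mu(E)>0$.

For bounded $f\in V$ define
\[
Rf(x)=e(-\alpha x_0)\,f(\sigma x)^b.
\]
By \eqref{cocycle} we have $n_L=x_0+b\,n_{L-1}\circ\sigma$. Thus
\[
Rf\cdot e(\alpha n_L)=\big(f\,e(\alpha n_{L-1})\big)^b\circ\sigma,
\]
which is $\F_L$-measurable. Hence $R^jf\in V$ and $|R^jf|=\one_{\sigma^{-j}E}$ for all $j\geq0$.

By ergodicity, the sets $E_j=\sigma^{-j}E\setminus\bigcup_{i<j}\sigma^{-i}E$ partition $\Omega$ up to a null set. They belong to $\Pi$. So
\[
f_*=\sum_{j\geq0}\one_{E_j}R^jf
\]
is an element of $V$ of modulus one, and so is $Rf_*$. The quotient of two such elements is $\F_L$-measurable for every $L$. Writing $f_*=e(\phi)$ and $f_*/Rf_*=e(t)$ gives \eqref{fe}.
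\end{proof}

\subsection{Step Two: Solutions are zero dimensional over the tail}

The point of the next proof is that $\phi\circ\sigma^L$ depends only on the digits $x_L,x_{L+1},\dots$. On the other hand, \eqref{fe} allows us to recover it to precision $b^{-L}$, at a small cost in entropy, from $x_0,\dots,x_{L-1}$ and the tail. The two groups of digits share only $o(L)$ information.

\begin{lma}\label{zero}
Let $\phi$ be as in Lemma \ref{equation}. Then $H(\phi^{-1}\D_L\mid\Pi)=o(L)$.
\end{lma}

\begin{proof}
Let $\beta$ be the preimage under $\phi$ of a partition of $\T$ into $2b$ equal half-open arcs. Put
\[
\beta_L=\bigvee_{j=0}^L\sigma^{-j}\beta,\qquad\gamma_L=\sigma^{-L}\phi^{-1}\D_L.
\]
We discard a null set, so that \eqref{fe} holds along every forward orbit.

Suppose that $x$ and $x'$ lie in the same atom of $n_L\vee\beta_L$, and that $t(\sigma^jx)=t(\sigma^jx')$ for $0\le j<L$. For $0\le j\leq L$ let $d_j$ be the real number representing $\phi(\sigma^jx)-\phi(\sigma^jx')$ with $|d_j|<1/(2b)$. By \eqref{fe}, $d_j\equiv bd_{j+1}\pmod1$ for $j<L$. Both sides lie in $(-1/2,1/2)$, so they are equal. Hence $|d_L|<b^{-L}$.

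It follows that at most three atoms of $\gamma_L$ are compatible with given values of $n_L$, $\beta_L$ and $t,\dots,t\circ\sigma^{L-1}$. The functions $t\circ\sigma^j$ are $\Pi$-measurable, and therefore
\[
H(\gamma_L\mid n_L\vee\Pi)\leq H(\beta_L\mid n_L)+\log3.
\]

Let $\epsilon>0$. The cylinders generate the Borel sets, so $H(\beta\mid n_k)<\epsilon$ for some $k$. By invariance, $H(\sigma^{-j}\beta\mid n_L)<\epsilon$ whenever $j\leq L-k$. Thus
\[
H(\beta_L\mid n_L)\leq(L+1)\epsilon+k\log(2b).
\]
As $\epsilon$ is arbitrary, $H(\gamma_L\mid n_L\vee\Pi)=o(L)$.

Finally, $\gamma_L\vee\Pi\subset\F_L$. The chain rule and \eqref{ent} give
\begin{align*}
H(\gamma_L\mid\Pi)&=H(\gamma_L\mid n_L\vee\Pi)+H(n_L\mid\Pi)-H(n_L\mid\gamma_L\vee\Pi)\\
&\leq o(L)+H(n_L)-H(n_L\mid\F_L)=o(L).
\end{align*}
Since $\sigma^{-L}\Pi=\Pi$, the left side equals $H(\phi^{-1}\D_L\mid\Pi)$.
\end{proof}

\subsection{Step Three: Comparison with the rotation}

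The orbit of an irrational rotation is well separated along some sequence of scales, and one sequence is enough. The same feature is used in the solution of Furstenberg's problem on projections of the one-dimensional Sierpi\'nski gasket \cite{Hoc}.

\begin{proof}[Proof of Theorem \ref{linear}]
Suppose that $V\neq\{0\}$, and take $\phi,t$ from Lemma \ref{equation}. Apply \eqref{fe} at $\sigma^jx$, multiply by $b^j$ and sum over $0\le j<L$. We obtain
\[
\alpha n_L=b^L\,\phi\circ\sigma^L-\phi+\sum_{j<L}b^j\,t\circ\sigma^j\pmod1.
\]
The last sum is $\Pi$-measurable. Suppose that we know its value, the atom of $\D_{2L}$ containing $\phi\circ\sigma^L$ and the atom of $\D_L$ containing $\phi$. Then $\alpha n_L$ is confined to an arc of length $2b^{-L}$.

Let $q$ be the denominator of a continued fraction convergent of $\alpha$. Then $\|k\alpha\|\geq1/(2q)$ for $0<k<q$. Choose $L$ with $b^L\leq q<b^{L+1}$. The points $\alpha n$ with $0\leq n<b^L$ are $b^{-L-1}/2$-separated in $\T$, so the above arc contains at most $4b+1$ of them. By \eqref{ent} and Lemma \ref{zero},
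\begin{align*}
Lh_\mu=H(n_L\mid\F_L)&\leq H(n_L\mid\Pi)\\
&\leq H(\phi^{-1}\D_{2L}\mid\Pi)+H(\phi^{-1}\D_L\mid\Pi)+\log(4b+1)=o(L).
\end{align*}
Since $\alpha$ is irrational, this holds for arbitrarily large $L$. This contradicts $h_\mu>0$.
\end{proof}

\section{On the sequences $P(n_L)\bmod 1$}

\subsection{A van der Corput inequality}

The law of $n_L$ need not be approximately translation invariant, so the usual van der Corput inequality does not apply. In its substitute, the differences are distributed according to measures of the following kind.

\begin{defn}
A sequence $(\nu_\ell)$ of finitely supported probability measures on $\Z$ is \emph{spreading} if $\hat\nu_\ell(\alpha)=\sum_h\nu_\ell(h)e(\alpha h)$ tends to $0$ for every irrational $\alpha$.
\end{defn}

\begin{lma}\label{spread}
Let $(\nu_\ell)$ be spreading.
\begin{enumerate}
\item $\nu_\ell(h)\to0$ for every $h\in\Z$.
\item If $\rho$ is a complex measure on $\T$ without atoms, then $\sum_h\nu_\ell(h)|\hat\rho(h)|\to0$.
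\item Let $U$ be a unitary operator which has no root of unity other than $1$ as an eigenvalue, and let $c$ be a non-zero integer. Then $\sum_h\nu_\ell(h)U^{ch}$ converges strongly to the projection onto the $U$-invariant vectors.
\end{enumerate}
\end{lma}

\begin{proof}
All three statements follow from dominated convergence. For (1), use $\nu_\ell(h)\leq\int_\T|\hat\nu_\ell(\theta)|\,d\theta$. For (2), use
\[
\sum_h\nu_\ell(h)|\hat\rho(h)|^2\leq\iint|\hat\nu_\ell(\theta-\theta')|\,d|\rho|(\theta)\,d|\rho|(\theta')
\]
and note that $\theta-\theta'$ is irrational almost everywhere. For (3), use the spectral theorem: the spectral measures of $U$ give no mass to the non-zero rational points of $\T$.
\end{proof}

\begin{lma}\label{vdc}
Let $\|g\|_{L^1(\mu)}=1$. There is a spreading sequence $(\nu_\ell)$ such that, for every uniformly bounded family $u$ and every $\ell$,
\[
\limsup_{L\to\infty}\left\|\int g\cdot u_L(n_L)\,d\mu\right\|^2\leq\sum_h\nu_\ell(h)\,\NN(\partial_hu).
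\]
In particular, if $\partial_hu$ is negligible for all but finitely many $h$, then $u$ is negligible.
\end{lma}

\begin{proof}
Fix $\ell$. For $0\leq w<b^\ell$ put
\[
a_w=\E(g\one_{\{n_\ell=w\}}\mid\F_\ell),\qquad p_w=\E(|g|\one_{\{n_\ell=w\}}\mid\F_\ell),\qquad p=\sum_wp_w.
\]
Then $|a_w|\leq p_w$ and $\int p\,d\mu=1$. Quotients by $p$ are taken to be zero where $p=0$. Define
\[
\nu_\ell(h)=\sum_{w'-w=h}\int\frac{p_wp_{w'}}{p}\,d\mu.
\]
This is a finitely supported probability measure, and
\[
0\leq\hat\nu_\ell(\alpha)=\int\frac1p\Big|\sum_wp_we(\alpha w)\Big|^2d\mu\leq\int\big|\E(|g|\,e(\alpha n_\ell)\mid\F_\ell)\big|\,d\mu.
\]
By Theorem \ref{linear}, $(\nu_\ell)$ is spreading.

Let $L\geq\ell$. The integer $M=n_L-n_\ell$ is $\F_\ell$-measurable, so
\[
\int g\cdot u_L(n_L)\,d\mu=\int\sum_wa_w\,u_L(M+w)\,d\mu.
\]
By the Cauchy--Schwarz inequality and $\int p\,d\mu=1$, the squared norm of this vector is at most
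\[
\int\frac1p\Big\|\sum_wa_w\,u_L(M+w)\Big\|^2d\mu=\sum_{w,w'}\int a_w\,\frac{\overline{a_{w'}}}{p}\;\partial_{w'-w}u_L(M+w)\,d\mu.
\]
In each term, the factor multiplying $a_w$ is bounded and $\F_\ell$-measurable. So the term equals
\[
\int g_{w,w'}\cdot\partial_{w'-w}u_L(n_L)\,d\mu,\qquad\text{where }g_{w,w'}=g\,\one_{\{n_\ell=w\}}\,\overline{a_{w'}}/p.
\]
The function $g_{w,w'}$ does not depend on $L$, and its $L^1$-norm is at most $\int p_wp_{w'}/p\,d\mu$. Letting $L\to\infty$ proves the inequality. The last assertion follows from Lemma \ref{spread}(1) on letting $\ell\to\infty$.
\end{proof}

\subsection{Equidistribution}

\begin{proof}[Proof of Theorem \ref{main}]
We must show that $e(P(n))$ is negligible. Suppose first that the leading coefficient of $P$ is irrational, and use induction on the degree $d$. The case $d=1$ follows from Theorem \ref{linear}. If $d\geq2$ and $h\neq0$, then $P(n)-P(n+h)$ has degree $d-1$ and an irrational leading coefficient. So Lemma \ref{vdc} gives the induction step.

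In general, write $P=P_1+P_2$, where $P_1$ is non-constant with an irrational leading coefficient and $P_2$ has rational coefficients. The sequence $e(P_2(n))$ is periodic, so it is a finite linear combination of sequences $e(rn)$ with $r\in\mathbb{Q}$. Each polynomial $P_1(n)+rn$ is covered by the first case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sets}]
Take $\mu$ as in Section \ref{setmeasure}. Apply Theorem \ref{main} with $g=1$ to the non-zero integer multiples of $P$. By Weyl's criterion, $\mu(P(n_L)\bmod1\in I)$ tends to the length of $I$. Now use \eqref{full}.
\end{proof}

\begin{rem}\label{count}
The sequence $(\alpha n)_{n\in A}$ need not be uniformly distributed. Let $b=3$, let $\alpha$ be irrational and let $I=(0,1/2)$. Let $A'$ consist of the integers in which the digit $2$ occurs, if at all, only in the first or last place. Obtain $A$ from $A'$ by removing those $n$ which have two digits $2$ and satisfy $\alpha n\bmod1\notin I$. Then $A$ is $\times3$-invariant of dimension $\log2/\log3$.

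By Theorem \ref{main} for independent uniform digits in $\{0,1\}$, the points $\alpha n$ with $n\in A'\cap[0,3^L)$ equidistribute as $L\to\infty$. So do those for which $n$ has two digits $2$, and these form a positive proportion. Hence $I$ receives more than its share of the points $\alpha n$ with $n\in A\cap[0,3^L)$.
\end{rem}

\subsection{Recurrence}

\begin{proof}[Proof of Theorem \ref{sarkozy}]
Taking $Q(n)=n$ shows that (2) implies (3). Taking the set $b^\ell\N$ shows that (3) implies (1).

Assume (1). Then $\mu(n_\ell=0)>0$ for all $\ell$. Let $\rho$ be a finite positive measure on $\T$ such that $\int e(Q(n)\theta)\,d\rho(\theta)=0$ for all $n\in A$ with $Q(n)\neq0$. By Section \ref{vdcsets}, it is enough to show that $\rho(\{0\})=0$.

Let $\epsilon>0$. Choose $q$ such that the rational points $\theta\in\T$ with $q\theta\neq0$ have total $\rho$-mass less than $\epsilon$. Let $C_L$ be the event that $q$ divides $n_L$, and put
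\[
W_L(\theta)=\int_{C_L}e(\theta Q(n_L))\,d\mu.
\]
We have $n_L\in A$ almost surely and $\mu(Q(n_L)=0)\to0$. Therefore $\int W_L\,d\rho\to0$.

If $\theta$ is irrational, expand the indicator of $q\Z$ in additive characters. Theorem \ref{main} then shows that $W_L(\theta)\to0$. If $q\theta=0$, then $W_L(\theta)=\mu(C_L)$ because $Q(0)=0$. At the remaining rational points, $|W_L(\theta)|\leq\mu(C_L)$. By dominated convergence,
\[
\limsup_{L\to\infty}\mu(C_L)\big(\rho(\{0\})-\epsilon\big)\leq0.
\]
Lemma \ref{residue} now gives $\rho(\{0\})\leq\epsilon$, and (2) follows.
\end{proof}

\section{On nilsequences and multiple averages}

\subsection{Nilsequences}

The integers $n_L$ see only the periodic part of a nilsequence.

\begin{thm}\label{nil}
For every nilsequence $\psi$, the sequence $\psi-\psi^*$ is negligible.
\end{thm}

\begin{proof}
Write $\psi(n)=F(S^ny)$ as in (N1), and use induction on the step $s$. The functions $F$ for which the conclusion holds form a closed subspace of $C(Y)$. If $s=1$, we may take $F$ to be a character, so that $\psi(n)=c\,e(\alpha n)$. For rational $\alpha$ we have $\psi=\psi^*$. For irrational $\alpha$ we have $\psi^*=0$, and Theorem \ref{linear} applies.

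Let $s\geq2$, and let $G_s$ be the $s$-th term of the lower central series of $G$. The compact abelian group $G_s/(G_s\cap\Gamma)$ acts on $Y$ and commutes with $S$. By Fourier approximation on this group, we may assume that $F(zy')=\chi(z)F(y')$ for one of its characters $\chi$ and all $z,y'$. If $\chi$ is trivial, then $\psi$ is an $(s-1)$-step nilsequence and we are done.

Otherwise $F$ is orthogonal to all $G_s$-invariant functions. By (N1) it is orthogonal to all eigenfunctions, so its spectral measure has no atoms. The indicators of the components $Y_i$ are linear combinations of eigenfunctions, so $\psi^*=0$.

The function $F\cdot\overline{F\circ S^h}$ is $G_s$-invariant. Hence $\partial_h\psi$ is an $(s-1)$-step nilsequence. By induction and (N2),
\[
\NN(\partial_h\psi)\leq\sup_n|(\partial_h\psi)^*(n)|\leq q\sum_{i=0}^{q-1}\big|\langle\one_{Y_i}F,F\circ S^h\rangle\big|.
\]
As a function of $h$, each inner product is the Fourier transform of a complex measure without atoms. Lemmas \ref{vdc} and \ref{spread}(2) give $\NN(\psi)=0$.
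\end{proof}

\subsection{Characteristic factors}

For the rest of the paper, $(Y,m,T)$ is invertible and totally ergodic. By multilinearity, we only need to consider real functions bounded by $1$.

\begin{lma}\label{roots}
For every $k\geq0$, no root of unity other than $1$ is an eigenvalue of $T^{[k]}$ on $L^2(m^{[k]})$.
\end{lma}

\begin{proof}
Let $q\geq1$. Since $T^q$ is ergodic, the measure built from the $(k+1)$-tuple $(T^q,T,\dots,T)$ is $m^{[k+1]}$. By (H3), the measure built from $(T,\dots,T,T^q)$ is also $m^{[k+1]}$. Integrate $F\otimes\overline F$ against it. We see that the projections of $F\in L^2(m^{[k]})$ onto the $T^{[k]}$-invariant functions and onto the $(T^{[k]})^q$-invariant functions have the same norm. So these two spaces coincide.
\end{proof}

\begin{lma}\label{lin}
Let $c_1,\dots,c_k$ be distinct non-zero integers, and let $u_L(n)=\prod_{i=1}^kT^{c_in}f_i$. Here $f_1$ is fixed, while $f_2,\dots,f_k$ may depend on $L$. Then $\NN(u)\leq\hk{f_1}_k$.
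\end{lma}

\begin{proof}
Let $k=1$. The spectral measure of $f_1-\int f_1\,dm$ gives no mass to rational points. By the spectral theorem and Theorem \ref{linear}, $u-\int f_1\,dm$ is negligible. This proves the claim.

Let $k\geq2$, and put $f_{i,h}=f_i\cdot T^{c_ih}f_i$. By invariance of $m$,
\[
\partial_hu_L(n)=\int f_{k,h}\prod_{i<k}T^{(c_i-c_k)n}f_{i,h}\,dm.
\]
The Cauchy--Schwarz inequality and induction give $\NN(\partial_hu)\leq\hk{f_{1,h}}_{k-1}$.

Let $F=f_1^{\otimes2^{k-1}}$ and let $(\nu_\ell)$ be any spreading sequence. By Lemmas \ref{roots} and \ref{spread}(3),
\[
\sum_h\nu_\ell(h)\hk{f_{1,h}}_{k-1}^{2^{k-1}}=\sum_h\nu_\ell(h)\int F\cdot(T^{[k-1]})^{c_1h}F\,dm^{[k-1]}\longrightarrow\hk{f_1}_k^{2^k}.
\]
Jensen's inequality and Lemma \ref{vdc} now give $\NN(u)^2\leq\hk{f_1}_k^2$.
\end{proof}

\begin{lma}\label{pet}
Suppose that $P_1,\dots,P_k\in\Z[n]$ and their pairwise differences are non-constant. Let $u_L(n)=\prod_{i=1}^kT^{P_i(n)}f_i$, where $f_1$ is fixed and $f_2,\dots,f_k$ may depend on $L$. If $\E(f_1\mid\mathcal{Z})=0$, then $u$ is negligible.
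\end{lma}

\begin{proof}
We use the induction of \cite{B}, arranged as in \cite{Lb}. Assume first that $P_1$ has the largest degree $d$ in the family. Let $w_j$ be the number of distinct leading coefficients among the members of degree $j$. We use induction on the weight $(\dots,w_2,w_1)$. Weights are compared lexicographically, starting from the highest degree, and this is a well-ordering. The case $d=1$ follows from Lemma \ref{lin} and (H1).

Let $d\geq2$. We have
\[
\partial_hu_L(n)=\int\prod_iT^{P_i(n)}f_i\cdot\prod_iT^{P_i(n+h)}f_i\,dm.
\]
Whenever $P_i$ is linear, merge its two factors into one. The integrand becomes $\prod_{j=1}^rT^{Q_j(n)}f_j'$ with $Q_1=P_1$, $f_1'=f_1$ and $r\geq2$. For all but finitely many $h$, the $Q_j$ have non-constant pairwise differences. Fix such an $h$. The family $(Q_j)$ has the same weight as $(P_i)$.

Choose a member $Q\neq Q_1$ of least degree. If all members have degree $d$, choose $Q$ so that $\deg(Q_1-Q)$ is as large as possible. In either case $Q_1-Q$ has the largest degree in the family $(Q_j-Q)_{Q_j\neq Q}$. This family has smaller weight: the entries above $\deg Q$ are unchanged, and the entry at $\deg Q$ drops by one.

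Compose the integrand with $T^{-Q(n)}$, and use the Cauchy--Schwarz inequality to remove the factor which no longer depends on $n$. By induction, $\partial_hu$ is negligible. By Lemma \ref{vdc}, so is $u$.

Now let $P_1$ have any degree. Let $\|g\|_{L^1(\mu)}\leq1$ and $F_L=\int g\cdot u_L(n_L)\,d\mu$, so that $|F_L|\leq1$. Take $D>\max_i\deg P_i$. Then
\[
\|F_L\|_2^2=\int g\int T^{n_L^D}\overline{F_L}\cdot\prod_iT^{n_L^D+P_i(n_L)}f_i\,dm\,d\mu.
\]
The polynomials $n^D+P_1,\dots,n^D+P_k,n^D$ all have degree $D$, and their differences are non-constant. Apply the first case with the real and imaginary parts of $F_L$ as the extra function. It follows that $\|F_L\|_2\to0$.
\end{proof}

\subsection{The limit}

\begin{proof}[Proof of Theorem \ref{multi}]
Let $u(n)=\prod_iT^{P_i(n)}f_i$, and let $\Phi$ be its Ces\`aro limit. We first note that $u$ has the same Ces\`aro limit $\Phi$ along every progression $qn+r$. In the linearly independent case, all these limits equal $\prod_i\int f_i\,dm$ by \cite{FK}. In the case $P_i(n)=in$, \cite[Theorem 6.4]{Fr} says that for a totally ergodic system the limit is unchanged when $T$ is replaced by $T^q$. We apply it to the functions $T^{ir}f_i$.

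Let $v(n)=\prod_iT^{P_i(n)}\E(f_i\mid\mathcal{Z})$. By telescoping and Lemma \ref{pet}, $u-v$ is negligible. By (H2), $v$ also has limit $\Phi$ along every progression.

Let $\epsilon>0$. By (H1), there are continuous functions $F_i$, bounded by $1$, on a nilsystem factor $Y'$ such that
\[
w(n)=\prod_iT^{P_i(n)}F_i\quad\text{satisfies}\quad\sup_n\|v(n)-w(n)\|_2\leq\epsilon.
\]
By (N3), $n\mapsto w(n)(y)$ is a nilsequence for each $y\in Y'$. Denote its periodic part by $w^*(n)(y)$. By \eqref{per} and dominated convergence, $\|w^*(n)-\Phi\|_2\leq\epsilon$ for every $n$. By Theorem \ref{nil},
\[
\int(w-w^*)(n_L)\,d\mu\longrightarrow0
\]
at every point of $Y'$, and hence in $L^2$. Altogether,
\[
\limsup_{L\to\infty}\left\|\int u(n_L)\,d\mu-\Phi\right\|_2\leq2\epsilon.
\]
This proves the limit formula.

For the last assertion, take $\mu$ as in Section \ref{setmeasure} and let
\[
c(n)=m(E\cap T^{-n}E\cap\dots\cap T^{-kn}E).
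\]
By the limit formula, $\int c(n_L)\,d\mu$ tends to the Ces\`aro mean of $c$. This mean is positive by Furstenberg's multiple recurrence theorem \cite{Fu}. As $0\le c\leq1$, we get $\liminf_L\mu(c(n_L)>0)>0$, and \eqref{full} completes the proof.
\end{proof}

\end{document}
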